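# The blowup wall-crossing formula from the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kuhn and Tanaka's wall-crossing formula for virtual integrals over moduli spaces of $m$-stable sheaves on the blowup of a smooth projective surface. All spaces in the formula are zero loci in Grassmann bundles over one moduli space on the original surface. For tautological insertions, the formula is the residue theorem on $\mathbb P^1$ followed by the binomial theorem. Deformation to the normal cone reduces arbitrary Chow cohomology classes to this case. No master space or virtual localization is needed. We also recover the push-down formula and the structure theorem.

## 1. Introduction

Blowup formulae compare the sheaf-theoretic invariants of a surface with those of its blowup at a point. Nakajima and Yoshioka [NY2] connected the two moduli spaces by a chain of intermediate ones. In [NY3] they computed how integrals change along this chain for framed sheaves on $\mathbb P^2$. Kuhn and Tanaka [KT] obtained the same formula for virtual integrals on any smooth projective surface, using an enhanced master space. We show that their formula is a special case of an elementary identity, valid for any map between two vector bundles.

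**Moduli spaces of $m$-stable sheaves.** Let $X$ be a smooth complex projective surface with polarization $H$. Let $p:\widehat X\to X$ be the blowup at a point $q$, with exceptional curve $C$. Put $C_m=\mathcal O_C(-m-1)$, $e_m=\operatorname{ch}(C_m)$ and $e=e_0$. We consider Chern characters
$$\widehat c=p^*c+\ell e,\qquad \ell\in\mathbb Z,\quad c=(r,c_1,\operatorname{ch}_2),\quad r\ge1,\quad \gcd(r,c_1\cdot H)=1.$$

A coherent sheaf $E$ on $\widehat X$ is *$0$-stable* if $\operatorname{Hom}(E,C_0)=0$ and $p_*E$ is Gieseker stable. It is *$m$-stable* if $E(-mC)$ is $0$-stable. Write $\mathcal M^m(\widehat c)$ for the stack of oriented $m$-stable sheaves, and $\mathcal M_X(c)$ for the stack of oriented stable sheaves on $X$. Integrals over these stacks are taken against their virtual classes, and $\mathcal E$ denotes a universal sheaf.

**Main results.** Let $\Phi$ be any Chow cohomology class on the stack of coherent sheaves on $\widehat X$. For two families $E,E'$, put $\mathfrak N(E,E')=R\mathrm{Hom}_\pi(E,E')[1]$, where $\pi$ is the projection to the base.

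**Theorem 1.1** (Weak wall-crossing formula, [KT, Theorem 1.1]). *For every $m$,*
$$\int_{\mathcal M^{m+1}(\widehat c)}\Phi(\mathcal E)-\int_{\mathcal M^{m}(\widehat c)}\Phi(\mathcal E)=\sum_{j\ge1}\int_{\mathcal M^m(\widehat c-je_m)}\operatorname*{Res}_{t_1=0}\cdots\operatorname*{Res}_{t_j=0}\ \Phi\Big(\mathcal E\oplus\bigoplus_{i=1}^jC_m\otimes e^{-t_i}\Big)\Psi^j_m(\mathcal E),$$
*where*
$$\Psi_m^j(\mathcal E)=\frac1{j!}\,\frac{\prod_{i\ne i'}(t_i-t_{i'})}{\prod_{i=1}^j\operatorname{Eu}(\mathfrak N(\mathcal E,C_m)\otimes e^{-t_i})\operatorname{Eu}(\mathfrak N(C_m,\mathcal E)\otimes e^{t_i})}.$$

The factor $1/j!$ is printed twice in the statement in [KT]. It occurs once in the formula proved in [KT, §6.1] and in [NY3, Theorem 1.5], as it does here.

The other two general results of [KT] follow quickly.

**Theorem 1.2** (Push-down formula, [KT, Theorem 1.2]). *Let $0<j<r$, and let $\mathcal E'$ be the universal sheaf of $\mathcal M^1(p^*c)$. Let $q_2:\mathcal Q\to\mathcal M^1(p^*c)$ be the Grassmann bundle of rank $j$ subbundles $\mathcal S\subset\mathcal Ext^1_\pi(C_0,\mathcal E')$, and put $[\mathcal Q]^{\rm vir}=q_2^*[\mathcal M^1(p^*c)]^{\rm vir}$. Then*
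$$\int_{\mathcal M^1(p^*c+je)}\Phi(\mathcal E)=\int_{\mathcal Q}\Phi(\mathcal E'\oplus\mathcal S\otimes C_0).$$

**Theorem 1.3** (Weak structure theorem, [KT, Theorem 1.5]). *Let $j\ge0$, and let $\Phi$ satisfy Assumption 7.1. There are series $\Omega_n\in\mathbb Q[[\nu_2,\dots,\nu_r]]$, depending only on $r$, $j$ and $\Phi$, such that, with $\nu_i=\operatorname{ch}_i(\mathcal E)/[pt]$,*
$$\int_{\mathcal M_{\widehat X}(p^*c-je)}\Phi(\mathcal E)=\sum_{n\ge0}\int_{\mathcal M_X(c+n[pt])}\Phi(\mathcal E)\,\Omega_n(\mathcal E).$$

Here stability on $\widehat X$ refers to $p^*H-\epsilon C$ for small $\epsilon>0$. All proofs apply equally with fixed determinant.

**Strategy of the proof.** The derived restriction to $q$ of the universal sheaf of $\mathcal M_X(c)$ is a two-term complex of vector bundles $d:V\to W$. We proceed in three steps.

1. *Pass to linear algebra.* A factorization $V\to U\to W$ of $d$ determines a sheaf on $\widehat X$. The $0$-stable sheaves correspond to quotients $U$ of $V$, and the $1$-stable sheaves to subbundles $U$ of $W$.
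2. *Apply the residue theorem.* Tautological integrals on the two sides are residues of the same rational function, at the Chern roots of $V$ and of $W$ respectively. The $j$-th wall-crossing term collects the residues with $j$ variables at infinity.
3. *Degenerate.* If $d$ has constant rank, every class is tautological. Deformation to the normal cone of the locus of minimal rank gives the general case by induction.

This replaces the flag stability conditions, properness arguments, master spaces and fixed locus analysis of [KT, §4]. The compatibilities between Atiyah classes in [KT, §5 and Appendix A] are replaced by one equality in $K$-theory. No result of [KT] is used.

**Relation to earlier work.** The Grassmannian description of the moduli spaces is due to Nakajima and Yoshioka [NY2, Theorem 4.1]. Jiang, Li and Zhao [JLZ] use it to construct representations, and Li, Liu and Shi [LLS] use it to compute rank one integrals by residues. We reprove it because we need the family of sheaves over all factorizations. The stack of factorizations is a relative form of the usual model for Grassmannian flips; see [To].

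Wall-crossing by residues at infinity is familiar from vortex partition functions [HYY]. The cycles of §3.1 are those of Gholampour and Thomas [GT], and [DG] contains a related wall-crossing formula for projective bundles. Our degeneration is in the spirit of MacPherson's graph construction [Fu, §18.1]. The use of affine bundles to lift obstruction theories in §5 follows [GT] and Kuhn, Liu and Thimm [KLT]. Karpov and Moreira [KM] avoid master spaces in a different way, by non-abelian localization in $K$-theory, and obtain Joyce's formulae for tautological insertions.

The contribution of this paper is the direct proof of Theorem 4.1 for arbitrary cycles and classes, and the reduction of Theorem 1.1 to it.

**Structure of this paper.** Section 2 lists the standard results we use. Section 3 carries out the first step and Section 4 the other two. Section 5 identifies the virtual classes. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

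### Conventions and notation

- Chow groups $A_*$ and operational Chow rings $A^*$ have rational coefficients. Pullbacks are usually omitted.
- We abbreviate $[E,E']=R\mathrm{Hom}_\pi(E,E')$.
- The symbol $e^t$ denotes the trivial line bundle with equivariant first Chern class $t$. For a $K$-theory class $N$, we put $\operatorname{Eu}(N\otimes e^{\pm t})=\sum_i c_i(N)(\pm t)^{\operatorname{rk}N-i}$. This is inverted as a Laurent series in $t^{-1}$, and $\operatorname{Res}_{t=0}$ takes the coefficient of $t^{-1}$.
- Fix $o\in X\setminus\{q\}$. An orientation of a family $E$ over $T$ identifies $\det E$ with the pullback of the Poincaré bundle normalized at $o$. Equivalently, it trivializes $\det E|_{\{o\}\times T}$.
- The stack $\mathcal M_X(c)$ is a $\mu_r$-gerbe over a projective scheme.
- The standard obstruction theories on stacks of oriented sheaves [Mo] descend to the coarse spaces. Their virtual tangent class is $-[\mathcal E,\mathcal E]+\kappa\mathcal O$. Here $\kappa=1+p_g(X)$, or $\kappa=\chi(\mathcal O_X)$ for fixed determinant, so $\kappa$ is the same for $X$ and $\widehat X$.

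## 2. Background

### 2.1. Intersection theory

**(I1)** The restrictions of a class in $A^*(T\times\mathbb A^1)$ to $0$ and $1$ agree. Pullback to an *affine bundle*, meaning a torsor under a vector bundle, is bijective on Chow groups [Kr, Corollary 2.5.7]. Every quasi-projective scheme has an affine bundle whose total space is affine [Jo].

**(I2)** For a scheme $T$ we have $A^*(T\times BGL_n)=A^*(T)[c_1,\dots,c_n]$. This is the Grassmann bundle formula applied to the approximations of $BGL_n$; see [Fu, Chapters 14 and 17] and [EG].

**(I3)** Let $\gamma:G\to B$ be the Grassmann bundle of rank $n$ subbundles $U\subset W$, and let $y_s$ be the Chern roots of $W$. If $g$ is a polynomial in the Chern classes of $U$ and $W/U$, and $z\in A_*(B)$, then
$$\gamma_*(g\cap\gamma^*z)=\sum_{|J|=n}\frac{g(y_J,y_{J^c})}{\prod_{i\in J,\,s\notin J}(y_s-y_i)}\cap z .$$
The sum is computed with the $y_s$ as indeterminates and is a symmetric polynomial [Br].

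**(I4)** A relative perfect obstruction theory $\mathbb E_f\to\mathbb L_f$ defines a virtual pullback $f^!$. Flat pullback along smooth maps, localized top Chern classes and virtual classes are special cases. Suppose a triangle $g^*\mathbb E_f\to\mathbb E_{fg}\to\mathbb E_g$ of such theories maps to the triangle of cotangent complexes. Then $(fg)^!=g^!f^!$ [Ma, Theorem 4.8].

**(I5)** The virtual class of a quasi-projective scheme depends only on the scheme and the $K$-theory class of its perfect obstruction theory [Si, Theorem 4.6].

### 2.2. Complexes on the blowup

Over a base $T$, the functor $Rp_*$ has left adjoint $Lp^*$ and right adjoint $p^!=Lp^*(-)\otimes\mathcal O(C)$. We have $Rp_*Lp^*=Rp_*p^!=\mathrm{id}$ and $Rp_*C_0=0$. Moreover,
$$[C_0,C_0]=\mathcal O_T,\qquad [Lp^*F,C_0]=0,\qquad [C_0,p^!F]=0.\tag{2.1}$$

If $P$ is perfect on $\widehat X\times T$ and $Rp_*P=0$, the evaluation map $[C_0,P]\otimes C_0\to P$ is an isomorphism. For $T$ a point, this is Orlov's decomposition of the derived category of a blowup [Or]. The general case follows by restricting the cone to fibers.

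## 3. Perverse coherent sheaves and factorizations

### 3.1. Stacks of factorizations

Let $d:V\to W$ be a map of vector bundles of ranks $v$ and $w$ on a proper Deligne–Mumford stack $B$.

**Definition 3.1.** The stack $\mathcal X_k(d)$ over $B$ parametrizes vector bundles $U$ of rank $k$ with maps
$$V\xrightarrow{\,a\,}U\xrightarrow{\,b\,}W,\qquad ba=d.$$
Let $Z_k^-$ be the open substack where $a$ is surjective, and $Z_k^+$ the open substack where $b$ is fiberwise injective.

Both are zero loci in Grassmann bundles over $B$.

- Let $G^-$ parametrize rank $k$ quotients $U=V/K$. Then $Z_k^-\subset G^-$ is cut out by the section of $N^-=K^\vee\otimes W$ induced by $d$.
- Let $G^+$ parametrize rank $k$ subbundles $U\subset W$, and put $Q=W/U$. Then $Z^+_k\subset G^+$ is cut out by the section of $N^+=V^\vee\otimes Q$ induced by $d$.

For $z\in A_*(B)$, define $z_k^\pm\in A_*(Z_k^\pm)$ by pulling $z$ back to $G^\pm$ and applying the localized top Chern class of $N^\pm$. This operation commutes with proper pushforward in $B$.

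For a vector bundle $L$, we write $U\oplus L$ for the factorization whose maps to and from $L$ are zero.

### 3.2. The sheaf of a factorization

For the rest of this section, let $B=\mathcal M_X(c)$, with universal sheaf $F$. For $n\gg0$, the bundle $\mathcal W=\pi^*\pi_*(F(nH))(-nH)$ surjects onto $F$. Torsion-free sheaves on $X$ have homological dimension at most one, so we obtain a locally free resolution
$$0\to\mathcal V\xrightarrow{\,\delta\,}\mathcal W\to F\to0.$$
Let $d:V\to W$ be the restriction of $\delta$ to $\{q\}\times B$. On each fiber $\widehat X$, the map $p^*\delta$ is generically injective, hence injective. Thus $Lp^*F=p^*F$, and $p^!F=p^*F(C)$.

Since $\mathcal O(C)|_C=C_0$, restriction to $C$ gives surjections $\operatorname{res}:p^!\mathcal V\to V\otimes C_0$ and $\operatorname{res}:p^!\mathcal W\to W\otimes C_0$. For a factorization $U$, let $E(U)$ be the middle cohomology of
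$$p^!\mathcal V\xrightarrow{(\delta,\ a\circ\operatorname{res})}p^!\mathcal W\oplus(U\otimes C_0)\xrightarrow{(\operatorname{res},\ -b)}W\otimes C_0.\tag{3.1}$$
The first map is fiberwise injective and the second is surjective. Hence $E(U)$ is a flat family of sheaves, compatible with base change. It equals $F$ away from $C$, so it is oriented. By construction,
$$E(U\oplus L)=E(U)\oplus(L\otimes C_0).\tag{3.2}$$

A morphism of factorizations $U\to U'$ induces a map $E(U)\to E(U')$ with cone $\operatorname{Cone}(U\to U')\otimes C_0$. The factorization $U=W$ gives $p^!F$. The factorization $U=V$ gives $p^*F$, because the subcomplex $p^*\mathcal V\to p^*\mathcal W$ of (3.1) then has acyclic quotient. We obtain exact triangles
$$p^*F\to E(U)\to\operatorname{Cone}(a)\otimes C_0,\qquad E(U)\to p^!F\to\operatorname{Cone}(b)\otimes C_0.\tag{3.3}$$
They show that $\operatorname{ch}E(U)=p^*c+(k-v)e$. Together with §2.2, they give
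$$Rp_*E(U)=F,\qquad [E(U),C_0]=(U^\vee\to V^\vee),\qquad [C_0,E(U)]=(U\to W),\tag{3.4}$$
with both complexes in degrees $0$ and $1$.

### 3.3. Identification of the moduli spaces

Call $E$ *stable off $C$* if $p_*E$, modulo its torsion at $q$, is torsion-free and slope stable. This depends only on $E|_{\widehat X\setminus C}$.

**Lemma 3.2.** *Let $E$ be a sheaf of Chern character $\widehat c$.*

1. *$E$ is $0$-stable if and only if it is stable off $C$ and $[E,C_0]$ is concentrated in degree $1$.*
2. *$E$ is $1$-stable if and only if it is stable off $C$ and $[C_0,E]$ is concentrated in degree $1$.*
3. *In either case, $Rp_*E$ is a stable sheaf.*

*Proof.* By adjunction, $p_*E$ has no torsion at $q$ exactly when $\operatorname{Hom}(\mathcal O_C,E)=0$. Slope and Gieseker stability agree by coprimality. So for a sheaf that is stable off $C$,
$$\begin{aligned}0\text{-stability means}\quad&\operatorname{Hom}(E,C_0)=\operatorname{Hom}(\mathcal O_C,E)=0,\\ 1\text{-stability means}\quad&\operatorname{Hom}(E,C_1)=\operatorname{Hom}(C_0,E)=0.\end{aligned}$$
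Serre duality gives $\operatorname{Ext}^2(E,C_0)=\operatorname{Hom}(\mathcal O_C,E)^\vee$ and $\operatorname{Ext}^2(C_0,E)=\operatorname{Hom}(E,C_1)^\vee$. This proves (1) and (2).

Since $C_1\subset C_0$, and $\mathcal O_C$ is a quotient of $C_0^{\oplus2}$, in both cases
$$\operatorname{Hom}(\mathcal O_C,E)=0,\qquad\operatorname{Hom}(E,C_1)=0.$$
The first vanishing shows that $p_*E$ is stable. The second gives $H^1(E|_C)=0$, by duality on $C$. Let $\mathcal I$ be the ideal of $C$. Each $\mathcal I^nE/\mathcal I^{n+1}E$ is a quotient of $E|_C\otimes\mathcal O_C(n)$, so it has no $H^1$ either. The theorem on formal functions gives $R^1p_*E=0$. ∎

**Proposition 3.3** (cf. [NY2, Theorem 4.1]). *For $\widehat c=p^*c+\ell e$, the family $E(U)$ defines isomorphisms*
$$Z^-_{v+\ell}\simeq\mathcal M^0(\widehat c),\qquad Z^+_{v+\ell}\simeq\mathcal M^1(\widehat c).$$

*Proof.* By (3.4) and Lemma 3.2, $E(U)$ is $0$-stable over $Z^-_{v+\ell}$ and $1$-stable over $Z^+_{v+\ell}$. We construct the inverse maps.

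Let $E$ be an oriented family of either kind over a scheme $T$. By Lemma 3.2(3) and base change, $F=Rp_*E$ is a flat oriented family of stable sheaves. By §2.2, the cones of the adjunction maps $p^*F\to E$ and $E\to p^!F$ are tensor products of $C_0$ with perfect complexes on $T$. Applying (2.1) identifies these cones as
$$[E,C_0]^\vee\otimes C_0\qquad\text{and}\qquad [C_0,E][1]\otimes C_0 .$$
In particular $\operatorname{ch}F=c$ on fibers, so $F$ defines a map $T\to B$.

Suppose $E$ is $0$-stable. Then $[E,C_0]^\vee=K[1]$ for a vector bundle $K$, and we have a fiberwise exact sequence
$$0\to K\otimes C_0\to p^*F\to E\to0.$$
Since $[C_0,p^*F]=(V\to W)$, its first map amounts to a map $K\to V$ killed by $d$. This map is fiberwise injective. Put $U=V/K$. The first triangle in (3.3) gives $E=E(U)$.

Suppose $E$ is $1$-stable. Then $[C_0,E][1]$ is a vector bundle $Q$, and we have
$$0\to E\to p^!F\to Q\otimes C_0\to0.$$
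Since $p^!F|_C=\operatorname{coker}(d)\otimes C_0$, the last map amounts to a surjection $W\to Q$ that kills $d(V)$. Let $U$ be its kernel. The second triangle in (3.3) gives $E=E(U)$.

Conversely, the first maps in (3.3) are the adjunction maps of $E(U)$. So these constructions recover $F$ and $U$ from $E(U)$. ∎

## 4. Wall-crossing for a map of vector bundles

We return to an arbitrary $d:V\to W$, as in §3.1. Put
$$\Psi^j(U)=\frac1{j!}\,\frac{\prod_{i\ne i'}(t_i-t_{i'})}{\prod_{i=1}^j\operatorname{Eu}((V-U)^\vee\otimes e^{-t_i})\operatorname{Eu}((W-U)\otimes e^{t_i})},\qquad\Psi^0=1.$$

**Theorem 4.1.** *For all $z\in A_*(B)$ and $\alpha\in A^*(\mathcal X_k(d))$,*
$$\int_{z_k^+}\alpha(U)=\sum_{j=0}^k\int_{z_{k-j}^-}\operatorname*{Res}_{t_1=0}\cdots\operatorname*{Res}_{t_j=0}\ \alpha\Big(U\oplus\bigoplus_{i=1}^je^{-t_i}\Big)\Psi^j(U).\tag{4.1}$$

### 4.1. Tautological classes

Call $\alpha$ *tautological* if it is a polynomial in the $c_i(U)$ with coefficients in $A^*(B)$.

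**Lemma 4.2.** *Formula (4.1) holds for tautological $\alpha$.*

*Proof.* Coefficients can be absorbed into $z$. So assume that $\alpha=f(u_1,\dots,u_k)$ is a symmetric polynomial over $\mathbb Q$ in the Chern roots of $U$. Treat the Chern roots $x_s$ of $V$ and $y_s$ of $W$ as indeterminates, and put
$$P(u)=\prod_{s=1}^v(u-x_s)\prod_{s=1}^w(y_s-u),\qquad \omega_n=\prod_{s,s'}(y_{s'}-x_s)\cdot\frac{\prod_{1\le i\ne i'\le n}(u_i-u_{i'})}{P(u_1)\cdots P(u_n)}.$$
Define three linear functionals on $P(u)^{-1}\mathbb Q(x,y)[u]$:
$$\lambda_-=\sum_s\operatorname*{Res}_{u=x_s},\qquad\lambda_+=-\sum_s\operatorname*{Res}_{u=y_s},\qquad\lambda_\infty=\operatorname*{Res}_{u=\infty}.$$
The residue theorem says that $\lambda_+=\lambda_-+\lambda_\infty$.

For any polynomial $g$ in the Chern classes of $U$, $V$ and $W$, we claim that
$$\int_{z_n^\pm}g=\int_z\frac1{n!}\lambda_\pm^{\otimes n}(g\,\omega_n).\tag{4.2}$$
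Indeed, the poles are simple, and the numerator of $\omega_n$ kills every term in which two variables take the same pole. Hence
$$\begin{aligned}\frac1{n!}\lambda_-^{\otimes n}(g\omega_n)&=\sum_{|I|=n}g(x_I)\,\frac{\prod_{s\notin I}\prod_{s'}(y_{s'}-x_s)}{\prod_{i\in I,\,s\notin I}(x_i-x_s)},\\ \frac1{n!}\lambda_+^{\otimes n}(g\omega_n)&=\sum_{|J|=n}g(y_J)\,\frac{\prod_{s'\notin J}\prod_{s}(y_{s'}-x_s)}{\prod_{i\in J,\,s\notin J}(y_s-y_i)}.\end{aligned}$$
The numerators are the top Chern classes of $N^-$ and $N^+$, so (4.2) follows from (I3).

Since $f\omega_k$ is symmetric, the binomial theorem gives
$$\frac{\lambda_+^{\otimes k}}{k!}(f\omega_k)=\sum_{j=0}^k\Big(\frac{\lambda_-^{\otimes(k-j)}}{(k-j)!}\otimes\frac{\lambda_\infty^{\otimes j}}{j!}\Big)(f\omega_k).\tag{4.3}$$
Write the last $j$ variables as $-t_1,\dots,-t_j$. Then $\lambda_\infty$ becomes the coefficient of $t_i^{-1}$ in the expansion at infinity, which is our $\operatorname{Res}_{t_i=0}$. If $U$ now has Chern roots $u_1,\dots,u_{k-j}$, then
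$$\frac{\omega_k}{\omega_{k-j}}=\prod_{i\ne i'}(t_i-t_{i'})\prod_{i=1}^j\frac{\prod_l(-t_i-u_l)}{\prod_s(-t_i-x_s)}\cdot\frac{\prod_l(u_l+t_i)}{\prod_s(y_s+t_i)}=j!\,\Psi^j(U).$$
Integrating (4.3) over $z$ and applying (4.2) to each term gives (4.1). ∎

### 4.2. Arbitrary classes

**Lemma 4.3.** *If $B$ is a scheme and $\operatorname{coker}d$ is locally free of constant rank, then every class on $\mathcal X_k(d)$ is tautological.*

*Proof.* The image $I$ of $d$ is a vector bundle, say of rank $\rho$. We may assume $k\ge\rho$, since otherwise $\mathcal X_k(d)$ is empty. By (I2), there is a polynomial $h$ over $A^*(B)$ such that
$$\alpha(I\oplus L)=h(c_1(L),\dots,c_{k-\rho}(L))$$
for all bundles $L$ of rank $k-\rho$ on $B$-schemes. We claim that $\alpha(U)=h(c_1(U-I),\dots,c_{k-\rho}(U-I))$ for every factorization $U$ over a $B$-scheme $T$.

By (I1), we may replace $T$ by an affine bundle on which $V\to I$ and $I\to W$ split. Then $U=I\oplus L$, where $L=\ker(U\to W\to I)$. The factorization is the direct sum of $I=I=I$ and a pair of maps
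$$\ker d\to L\to\operatorname{coker}d$$
with zero composite. Multiplying both maps by $\tau\in\mathbb A^1$ gives a family of factorizations of $d$. Comparing $\tau=1$ with $\tau=0$ proves the claim. ∎

*Proof of Theorem 4.1.* Let $\Delta(d,\alpha,z)$ be the difference of the two sides of (4.1). It is linear in $z$ and compatible with proper pushforward. We prove, by descending induction on $\rho$, that $\Delta$ vanishes whenever $d$ has rank at least $\rho$ at every point. For $\rho>v$ there is nothing to prove, and $\rho=0$ is the theorem.

The group $A_*(B)$ is spanned by pushforwards of fundamental classes of projective varieties, by finite covers [Vi] and Chow's lemma. So assume that $B=Y$ is a projective variety and $z=[Y]$. Let $D\subset Y$ be the subscheme defined by the minors of $d$ of size $\rho+1$. Near a point of $D$, we can choose bases in which
$$d=\begin{pmatrix}1_\rho&0\\0&d_0\end{pmatrix}.$$
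The entries of $d_0$ generate the ideal of $D$. In particular, $\operatorname{coker}(d|_D)$ is locally free of rank $w-\rho$. If $D=Y$, Lemmas 4.2 and 4.3 finish the proof.

Otherwise, let $\widetilde Y$ be the blowup of $Y\times\mathbb P^1$ along $D\times\{0\}$, with exceptional divisor $\Sigma$. Let $Y'=\operatorname{Bl}_DY$ be the strict transform of $Y\times\{0\}$. In $A_*(\widetilde Y)$ we have
$$[Y\times\{\infty\}]=[Y']+[\Sigma].$$
On $\widetilde Y$, put $W'=\ker(W\to\operatorname{coker}(d|_\Sigma))$. Then $d$ factors through a map $d':V\to W'$. If $\sigma$ is a local equation of $\Sigma$, then in the bases above
$$W'=\mathcal O^{\rho}\oplus\sigma\,\mathcal O^{w-\rho},\qquad d'=\begin{pmatrix}1_\rho&0\\0&d_0/\sigma\end{pmatrix}.$$
So $W'$ is a vector bundle.

Composition with $W'\to W$ defines a map $\mathcal X_k(d')\to\mathcal X_k(d)$. It preserves the bundle $U$ and the operation $U\mapsto U\oplus L$. Let $\alpha'$ be the pullback of $\alpha$. Over $Y\times\{\infty\}$ we have $(d',\alpha')=(d,\alpha)$, so
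$$\Delta(d,\alpha,[Y])=\Delta(d',\alpha',[Y'])+\Delta(d',\alpha',[\Sigma]).$$

On $Y'$, the entries of $d_0$ generate $(\sigma)$, so those of $d_0/\sigma$ generate the unit ideal. Thus $d'$ has rank at least $\rho+1$ everywhere on $Y'$, and the first term vanishes by induction.

Over $\Sigma$, the class $\alpha'$ is pulled back from $\mathcal X_k(d|_D)$. It is therefore tautological by Lemma 4.3, and the second term vanishes by Lemma 4.2. ∎

## 5. Virtual classes

We now show that the cycles of §3.1 are the virtual classes of the moduli spaces.

**Lemma 5.1.** *Let $\gamma:G\to M$ be a smooth map of quasi-projective schemes, and let $Z\subset G$ be the zero scheme of a section $s$ of a vector bundle $N$. Suppose that $M$ and $Z$ have perfect obstruction theories with*
$$T_Z^{\rm vir}=T_M^{\rm vir}+T_{G/M}-N\quad\text{in }K^0(Z).$$
*Then $[Z]^{\rm vir}=s^!\gamma^*[M]^{\rm vir}$, where $s^!$ is the localized top Chern class.*

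*Proof.* Choose an affine bundle $\eta:A\to Z$ with $A$ affine.

Consider any maps $A\xrightarrow{g}Y\xrightarrow{f}Y'$ with relative perfect obstruction theories. The cone of $g^*\mathbb E_f\to g^*\mathbb L_f$ lies in degrees $\le-2$. Since $A$ is affine, $\mathbb E_g[-1]$ is a complex of projective modules in degrees $0$ and $1$, so it has no nonzero map to this cone. Hence the composite $\mathbb E_g[-1]\to\mathbb L_g[-1]\to g^*\mathbb L_f$ lifts to $g^*\mathbb E_f$. Complete the resulting square to a map of triangles. By the five lemma, the cone of the lift is a perfect obstruction theory for $fg$. Its class is $\mathbb E_f+\mathbb E_g$, and $(fg)^!=g^!f^!$ by (I4).

Apply this repeatedly, starting from the left, to the chains
$$A\to Z\to\operatorname{Spec}\mathbb C,\qquad A\to Z\to G\to M\to\operatorname{Spec}\mathbb C.$$
Here the smooth maps carry their cotangent bundles, and $Z\to G$ carries $N^\vee[1]$. It follows that $\eta^*[Z]^{\rm vir}$ and $\eta^*s^!\gamma^*[M]^{\rm vir}$ are the virtual classes of two perfect obstruction theories on $A$. These theories have the same $K$-theory class by hypothesis. So the two cycles agree by (I5), and $\eta^*$ is injective by (I1). ∎

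**Proposition 5.2.** *Let $z=[\mathcal M_X(c)]^{\rm vir}$. Under Proposition 3.3,*
$$[\mathcal M^0(\widehat c)]^{\rm vir}=z^-_{v+\ell},\qquad[\mathcal M^1(\widehat c)]^{\rm vir}=z^+_{v+\ell}.$$

*Proof.* Write $E=E(U)$. By (3.3) and (3.4), in $K$-theory we have
$$[E,E]=[p^*F,E]+(U-V)^\vee\otimes[C_0,E]=[F,F]+(V-U)^\vee\otimes(W-U).$$
Hence $T^{\rm vir}_{Z^\pm}-T^{\rm vir}_B=-(V-U)^\vee\otimes(W-U)$. This equals $K^\vee\otimes U-K^\vee\otimes W$ on $Z^-$, and $U^\vee\otimes Q-V^\vee\otimes Q$ on $Z^+$. In both cases it is $T_{G^\pm/B}-N^\pm$.

The group $\mu_r$ acts with weight one on $V$ and $W$. Therefore $G^\pm$, $N^\pm$, the sections and the equality above all descend along the étale map from $B$ to its projective coarse space. Apply Lemma 5.1 there and pull back. ∎

## 6. Proofs of Theorems 1.1 and 1.2

### 6.1. Proof of Theorem 1.1 (Wall-crossing formula)

Tensoring by $\mathcal O(-mC)$ turns $m$- and $(m+1)$-stability into $0$- and $1$-stability, and turns $C_m$ into $C_0$. It preserves $\mathfrak N$ and the virtual classes. Since $\Phi$ is arbitrary, we may assume $m=0$.

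Write $\widehat c=p^*c+\ell e$. Apply Theorem 4.1 to the map $d$ of §3.2, with
$$k=v+\ell,\qquad z=[\mathcal M_X(c)]^{\rm vir},\qquad\alpha(U)=\Phi(E(U)).$$
(If $k<0$, all the moduli spaces in question are empty.) By Propositions 3.3 and 5.2,
$$z_k^+=[\mathcal M^1(\widehat c)]^{\rm vir},\qquad z^-_{k-j}=[\mathcal M^0(\widehat c-je)]^{\rm vir},$$
and $\mathcal M^0(\widehat c-je)$ is empty for $j>k$. By (3.2),
$$\alpha\Big(U\oplus\bigoplus_ie^{-t_i}\Big)=\Phi\Big(\mathcal E\oplus\bigoplus_iC_0\otimes e^{-t_i}\Big).$$
By (3.4), $\mathfrak N(\mathcal E,C_0)=(V-U)^\vee$ and $\mathfrak N(C_0,\mathcal E)=W-U$, so $\Psi^j(U)=\Psi_0^j(\mathcal E)$. Moving the term $j=0$ of (4.1) to the left gives the theorem. ∎

### 6.2. Proof of Theorem 1.2 (Push-down formula)

On $\mathcal M^1(p^*c)=Z_v^+$, write $\mathcal E'=E(U')$. By (3.4), $\mathcal Ext^1_\pi(C_0,\mathcal E')=W/U'$. So $\mathcal Q$ parametrizes flags $U'\subset U\subset W$ of ranks $v$ and $v+j$ with $d(V)\subset U'$, and $\mathcal S=U/U'$. Forgetting $U'$ defines a map $q_1:\mathcal Q\to Z^+_{v+j}=\mathcal M^1(p^*c+je)$.

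By Proposition 5.2, $[\mathcal Q]^{\rm vir}$ is obtained by pulling $z$ back to the flag bundle and applying the localized top Chern class of $V^\vee\otimes W/U'$. We have the exact sequence
$$0\to V^\vee\otimes\mathcal S\to V^\vee\otimes W/U'\to V^\vee\otimes W/U\to0.$$
By functoriality of Gysin maps [Fu, Theorem 6.5], we may apply the quotient first. Thus $[\mathcal Q]^{\rm vir}$ is also obtained by pulling $z^+_{v+j}$ back to $\operatorname{Gr}(v,U)$ and applying the localized top Chern class of $V^\vee\otimes\mathcal S$.

This bundle has rank $vj$, the fiber dimension, and $\int_{\operatorname{Gr}(v,v+j)}c_j(\mathcal S)^v=1$. Hence $q_{1*}[\mathcal Q]^{\rm vir}=z^+_{v+j}$.

Finally, the inclusion $U'\subset U$ gives an extension
$$0\to\mathcal E'\to q_1^*\mathcal E\to\mathcal S\otimes C_0\to0.$$
Scaling its class to zero and using (I1) gives $q_1^*\Phi(\mathcal E)=\Phi(\mathcal E'\oplus\mathcal S\otimes C_0)$. The projection formula completes the proof. ∎

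## 7. Proof of Theorem 1.3 (Weak structure theorem)

For completeness we include the recursion of [NY3] and [KT, §7.2]. Step (c) below shortens it; the rank one case of that step appears in [LLS, §4].

Let $\Lambda$ be the graded power series ring in the classes $\nu_i=\operatorname{ch}_i(E)/[pt]$ and $\gamma_i=\operatorname{ch}_{i+1}(E)/[C]$, for $i\ge1$.

**Assumption 7.1.** The class $\Phi$ is also defined for families on $X$, with $\Phi(p^*F)=\Phi(F)$. Each of
$$\Phi(E\oplus C_m\otimes e^{-t}),\qquad\Phi(E(-C)),\qquad\Phi(E\oplus\mathcal S\otimes C_0),$$
where $\mathcal S$ is a vector bundle on the base, equals $\Phi(E)$ times a power series. Its variables are the $\nu_i$ and $\gamma_i$, together with $t$ or the $c_i(\mathcal S)$ where these occur. The series depend only on $\Phi$, $r$, $c_1(E)\cdot C$, $m$ and $\operatorname{rk}\mathcal S$.

This is the assumption of [KT, §7.2]. It is printed there with $E(C)$, but applied with $E(-C)$ as above.

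*Proof of Theorem 1.3.* For $m,j,n\ge0$ and $f\in\Lambda$, put
$$\langle m,j,n;f\rangle=\int_{\mathcal M^m(p^*(c+n[pt])-je)}\Phi(\mathcal E)f(\mathcal E).$$
The three operations in Assumption 7.1 change the $\nu_i$ and $\gamma_i$ by universal substitutions. By Grothendieck–Riemann–Roch, the Chern classes of $\mathfrak N(\mathcal E,C_m)$ and $\mathfrak N(C_m,\mathcal E)$ are universal elements of $\Lambda$. We obtain three rules, in which each new series depends only on $\Phi,r,m,j$ and $f$.

**(a)** Suppose $m>0$. Since $e_{m-1}=e-(m-1)[pt]$, Theorem 1.1 gives
$$\langle m,j,n;f\rangle=\langle m-1,j,n;f\rangle+\sum_{i\ge1}\langle m-1,\,j+i,\,n+i(m-1);\,f_i\rangle.$$

**(b)** Suppose $m=0$ and $j>0$. Twisting by $\mathcal O(C)$ changes $(0,j,n)$ to $(1,j-r,n+j)$. If $j<r$, we then apply Theorem 1.2 and integrate along $q_2$. In either case,
$$\langle0,j,n;f\rangle=\langle1,\,\max(j-r,0),\,n+j;\,f'\rangle.$$

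**(c)** Suppose $m=j=0$. The moduli space is $Z_v^-=\mathcal M_X(c+n[pt])$, and $\mathcal E=p^*F$. Here $\gamma_i=0$ and $\nu_i=\operatorname{ch}_i(W-V)$. The orientation makes $\nu_1$ numerically trivial. So we may write
$$f=f_0(\nu_2,\dots,\nu_r)+\sum_{i>r}c_i(W-V)\,g_i(\nu).$$
On $Z^-_{v-1}$, the kernel $K$ is a line bundle, and $\xi=c_1(K^\vee)=c_1(\mathfrak N(\mathcal E,C_0))$ lies in $\Lambda$. By the projective bundle formula, $\xi^{i-r-1}\cap z^-_{v-1}$ pushes forward to $c_i(W-V)\cap z$. On this space we also have $\nu_i(F)=\nu_i(\mathcal E)$ and $\Phi(F)=\Phi(\mathcal E\oplus K\otimes C_0)$, by (3.3) and (I1). Hence
$$\langle0,0,n;f\rangle=\int_{\mathcal M_X(c+n[pt])}\Phi\,f_0+\langle0,1,n;f'\rangle.$$

For $m\gg0$, $m$-stability agrees with stability on $\widehat X$ [NY2, Proposition 3.37]. The left side of the theorem is then $\langle m,j,0;1\rangle$, and we apply the rules to it repeatedly.

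No rule decreases $n$ or $n+j$. Fix $N$ and discard all symbols with $n+j>N$. Each rule then produces finitely many symbols. An infinite chain of rules would contain (b) infinitely often, and (b) increases $n$. So the process terminates.

For $n\le N$, let $\Omega_n$ be the sum of the series $f_0$ produced by (c) with index $n$. The $i$-th term of (a) raises $n+j$ by $im$. Therefore $\Omega_n$ is independent of $N\ge n$ and of the starting value $m\ge N$, and depends only on $r$, $\Phi$ and the initial $j$.

Finally, the space in $\langle m,j,n;f\rangle$ has virtual dimension $\operatorname{vdim}\mathcal M_X(c)-2rn-j(r+j)$. For large $N$, the discarded symbols therefore vanish, as do the terms with $n>N$ in the theorem. ∎

## References

[Br] M. Brion, *The push-forward and Todd class of flag bundles*, Banach Center Publ. 36 (1996).

[DG] E. Dominguez and A. Gholampour, *Virtual cycles of 3-term complexes and the Hilbert schemes of surfaces*, arXiv:2606.29542.

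[EG] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GT] A. Gholampour and R. P. Thomas, *Degeneracy loci, virtual cycles and nested Hilbert schemes I, II*, arXiv:1709.06105, arXiv:1902.04128.

[HYY] C. Hwang, P. Yi and Y. Yoshida, *Fundamental vortices, wall-crossing, and particle-vortex duality*, arXiv:1703.00213.

[JLZ] Q. Jiang, W.-P. Li and Y. Zhao, *Instantons on the blown-up surface and the affine vertex algebra*, arXiv:2511.18959.

[Jo] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, Lecture Notes in Math. 341, Springer, 1973.

[KLT] N. Kuhn, H. Liu and F. Thimm, *The 3-fold K-theoretic DT/PT vertex correspondence holds*, arXiv:2311.15697; *Wall-crossing for invariants of equivariant 3CY categories*, arXiv:2512.23012.

[KM] I. Karpov and M. Moreira, *Generalized K-theoretic invariants and wall-crossing via non-abelian localization*, arXiv:2512.22360.

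[Kr] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[KT] N. Kuhn and Y. Tanaka, *A blowup formula for virtual enumerative invariants on projective surfaces*, arXiv:2107.08155.

[LLS] W.-P. Li, W. Liu and Z. Shi, *The Göttsche–Mellit conjecture via wall-crossing*, arXiv:2612.46717.

[Ma] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[Mo] T. Mochizuki, *Donaldson Type Invariants for Algebraic Surfaces*, Lecture Notes in Math. 1972, Springer, 2009.

[NY2] H. Nakajima and K. Yoshioka, *Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula*, J. Algebraic Geom. 20 (2011), 47–100.

[NY3] H. Nakajima and K. Yoshioka, *Perverse coherent sheaves on blowup, III: Blow-up formula from wall-crossing*, Kyoto J. Math. 51 (2011), 263–335.

[Or] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Russian Acad. Sci. Izv. Math. 41 (1993).

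[Si] B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in Frobenius Manifolds, Aspects Math. E36, Vieweg, 2004.

[To] Y. Toda, *Categorical wall-crossing formula for Donaldson–Thomas theory on the resolved conifold*, arXiv:2109.07064.

[Vi] A. Vistoli, *Intersection theory on algebraic stacks and on their moduli spaces*, Invent. Math. 97 (1989).
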